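\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\KS}{\mathcal K_0(\mathcal S)}
\DeclareMathOperator{\conv}{conv}

\title[A short proof of the limiting shape theorem]
{A short proof of the limiting shape theorem for the $L_p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DWZ}, Du, Wang and Zhu proved that every regular polytope circumscribed about the unit sphere is a limit of solutions to the $L_p$-Minkowski problem as $p\to-\infty$. We give a short proof, based on an elementary estimate: if a convex body lies in a circumscribed polytope and contains the points of tangency, then its loss of inradius is at most quadratic in its loss of volume. The argument also gives a rate of convergence, and applies to some non-regular polytopes and to the dual Minkowski problem.
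\end{abstract}

\maketitle

\section{Introduction}

Minkowski's problem asks which measures on the unit sphere $\Sn\subset\R^{n+1}$, $n\ge1$, arise as the surface area measure $S_\Om$ of a convex body $\Om$. Its $L_p$ version, due to Lutwak \cite{Lut93}, prescribes $h^{1-p}dS_\Om$ instead, where $h$ is the support function of $\Om$. For data with a density $f$ relative to the spherical Lebesgue measure $d\sigma$, this is the Monge-Amp\`ere equation
\begin{equation}\label{e1.1}
\det(\nabla^2h+hI)=fh^{p-1}\quad\text{on }\Sn .
\end{equation}
By a solution we mean a convex body $\Om$, with the origin in its interior, such that $dS_\Om=fh^{p-1}d\sigma$. If $f$ is positive and H\"older continuous, then $h$ is a classical solution by \cite{Caf1,Caf2}.

Chou and Wang \cite{CW06} treated the range $p>-n-1$ and found an obstruction to solvability at $p=-n-1$. Existence for $p<-n-1$ is due to Guang, Li and Wang \cite{GLW}. For $n=1$ and $f\equiv1$, Andrews \cite{A03} classified the solutions and found that all regular polygons occur as their limits when $p\to-\infty$. Du, Wang and Zhu \cite{DWZ} extended the last result to every dimension. Further work on solutions with group symmetry includes \cite{BKMZ,DLL,Shan}, and Feng, Hu and Shan \cite{FHS} have determined the limits as $p\to-\infty$ for even discrete data.

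Our purpose is to give short proofs of the two theorems of \cite{DWZ} on equation \eqref{e1.1}. As in that paper, we always suppose that
\begin{itemize}
\item[(i)] $f$ is measurable and lies between two positive constants;
\item[(ii)] $f$ is invariant under a finite subgroup $\cS$ of $O(n+1)$.
\end{itemize}
The group $\cS$ has the \emph{spanning property} if the convex hull of the orbit of each unit vector has interior points. A polytope is \emph{tangential} to $\Sn$ if it contains the unit ball and all its facets touch $\Sn$.

\begin{theo}[{\cite[Theorem 1.1]{DWZ}}]\label{t1.1}
Suppose that $\cS$ has the spanning property. Then \eqref{e1.1} has $\cS$-invariant solutions $\Om^{(p)}$, $p<0$, such that every sequence $p_j\to-\infty$ has a subsequence along which $\Om^{(p_j)}$ converges to an $\cS$-invariant polytope tangential to $\Sn$.
\end{theo}

In the main theorem the limit is prescribed. A polytope $T$ is \emph{regular} if its symmetry group $\cS_T\subset O(n+1)$ is transitive on the flags of $T$, that is, on the maximal chains of faces.

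\begin{theo}[{\cite[Theorem 1.2]{DWZ}}]\label{t1.2}
Let $T$ be a regular polytope tangential to $\Sn$, and let $\cS=\cS_T$. Then \eqref{e1.1} has $\cS$-invariant solutions $\Om^{(p)}$, defined for all sufficiently negative $p$, such that $\Om^{(p)}\to T$ as $p\to-\infty$.
\end{theo}

We keep the idea of \cite{DWZ} to obtain the solutions as global or local maximizers, among invariant bodies, of the functional
\begin{equation}\label{e1.2}
\F_p(\Om)=\frac{|\Om|}{\|h_\Om\|_p^{\,n+1}},\qquad
\|h\|_p=\Big(\int_{\Sn}fh^p\Big/\int_{\Sn}f\Big)^{1/p},
\end{equation}
where $|\Om|$ is the volume. The proof of Theorem \ref{t1.2} in \cite{DWZ}, the only earlier one known to us, has two stages. A subdivision of $T$ along its flags, followed by the differentiation of a volume integral over one piece, shows that $T$ is a strict local maximizer of a limiting functional. This is then transferred to finite $p$, using the equicontinuity of the functionals and the convergence of constraint sets that depend on $p$.

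We replace both stages by one inequality, valid for all $p<0$ at once. Normalize an invariant body $\Om$ so that $h_\Om=1$ at the facet normals of $T$. Then $\Om\subset T$, and averaging over a subgroup shows that $\Om$ contains the points where $T$ touches the sphere. For any convex body with these two properties, a comparison of congruent caps gives $\min h_\Om\ge1-C|T\setminus\Om|^2$. Hence
\[
\F_p(\Om)\le|T|-\tfrac12|T\setminus\Om|
\]
whenever $|T\setminus\Om|$ is small. Since $\F_p(T)\to|T|$, the maximizers among these bodies must converge to $T$.

Beyond basic facts on convex bodies, the proof uses only Aleksandrov's formula for the first variation of volume. It needs no regularity theory, no maximum principle and no integral estimate for $\min h_\Om$. The new part is Section 4. Lemma \ref{l2.1} is standard, and our proof of Theorem \ref{t1.1} is a shortened form of the one in \cite{DWZ}.

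The method carries over to the $L_p$ dual Minkowski problem of Lutwak, Yang and Zhang \cite{LYZ18},
\begin{equation}\label{e1.3}
\det(\nabla^2h+hI)=fh^{p-1}(h^2+|\nabla h|^2)^{\frac{n+1-q}{2}}\quad\text{on }\Sn .
\end{equation}

\begin{theo}\label{t1.3}
Theorems \ref{t1.1} and \ref{t1.2} hold for equation \eqref{e1.3} in each of the following forms.
\begin{itemize}
\item[(1)] The exponent $q\ne0$ is fixed, the solutions are defined for all sufficiently negative $p$, and $p\to-\infty$.
\item[(2)] The exponent $p\ne0$ is fixed, the solutions are defined for all sufficiently large $q$, and $q\to+\infty$. Here ``tangential to $\Sn$'' is replaced by ``inscribed in $\Sn$''.
\end{itemize}
\end{theo}

This corresponds to Theorems 1.3(1), 1.3(3) and 1.4 of \cite{DWZ}, where the polytopal limits as $p\to-\infty$ are obtained for $q>0$. The limit in \cite[Theorem 1.3(3)]{DWZ} is described as tangential; when the scale is fixed by \eqref{e1.3}, it is inscribed.

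Section 2 fixes the notation and derives the Euler-Lagrange equation. Theorems \ref{t1.1} and \ref{t1.2} are proved in Sections 3 and 4, which are independent of each other. Section 5 deals with the dual problem.

\section{Group invariant maximizers}

\subsection{Notations}

Let $\KS$ be the set of $\cS$-invariant convex bodies with the origin in their interior, endowed with the Hausdorff distance. We write $B_R$ for the closed ball of radius $R$ about the origin, and $h_\Om(x)=\max\{z\cdot x\mid z\in\Om\}$ for $x\in\Sn$. The functional $\F_p$ is continuous on $\KS$ and unchanged by dilations.

The mean $\|h\|_p$ is increasing in $h$, and every fixed positive continuous function $h$ satisfies
\begin{equation}\label{e2.1}
\|h\|_p\ge\min h,\qquad \lim_{p\to-\infty}\|h\|_p=\min h .
\end{equation}
Indeed, for $p<0$ the number $1/\|h\|_p$ is the $L^{|p|}$ norm of $1/h$ with respect to a probability measure of full support. In particular,
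\begin{equation}\label{e2.2}
\lim_{p\to-\infty}\F_p(T)=|T|\quad\text{for every polytope $T$ tangential to $\Sn$.}
\end{equation}

For $\Om\in\KS$, $g\in C(\Sn)$ and small $|t|$, define the Wulff shape
\[
\Om_t=\{z\mid z\cdot x\le h_\Om(x)+tg(x)\ \text{ for all }x\in\Sn\}.
\]
It lies between $(1-C|t|)\Om$ and $(1+C|t|)\Om$, where $C=\max|g/h_\Om|$. Aleksandrov's formula \cite[Lemma 7.5.3]{Sch14} states that
\begin{equation}\label{e2.3}
\frac{d}{dt}\Big|_{t=0}|\Om_t|=\int_{\Sn}g\,dS_\Om .
\end{equation}

\subsection{The Euler-Lagrange equation}

The following argument goes back to Aleksandrov. See \cite{HaLYZ} for even data and \cite{BKMZ,Shan} for invariant data.

\begin{lemm}\label{l2.1}
Let $p<0$, and let $\Om$ be a local maximizer of $\F_p$ in $\KS$, with support function $h$. Then $\lambda\Om$ solves \eqref{e1.1}, where
\begin{equation}\label{e2.4}
\lambda=\Big(\frac{(n+1)|\Om|}{\int_{\Sn}f}\Big)^{\frac1{p-n-1}}\,\|h\|_p^{-\frac{p}{p-n-1}} .
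\end{equation}
\end{lemm}

\begin{proof}
Let $g\in C(\Sn)$ be invariant. For small $|t|$ we have $\Om_t\in\KS$ and $h_{\Om_t}\le h+tg$, so that
\[
\frac{|\Om_t|}{\|h+tg\|_p^{\,n+1}}\le\F_p(\Om_t)\le\F_p(\Om),
\]
with equality at $t=0$. The derivative of the left side therefore vanishes at $t=0$. By \eqref{e2.3}, this means that
\[
\int_{\Sn}g\,dS_\Om=\kappa\int_{\Sn}gfh^{p-1}d\sigma,\qquad
\kappa=\frac{(n+1)|\Om|}{\int_{\Sn}fh^p}.
\]
Both measures are invariant, so neither integral changes when an arbitrary $g\in C(\Sn)$ is replaced by its average over $\cS$. Hence $dS_\Om=\kappa fh^{p-1}d\sigma$. As $S_{\lambda\Om}=\lambda^nS_\Om$, the body $\lambda\Om$ is a solution when $\lambda^{p-n-1}=\kappa$, which is \eqref{e2.4}.
\end{proof}

Note that $\lambda\to1$ as $p\to-\infty$, provided that $|\Om|$ has a positive limit and $\|h\|_p\to1$.

\section{Global maximizers and proof of Theorem \ref{t1.1}}

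Suppose that $\cS$ has the spanning property. Following \cite[Lemma 4.3]{DWZ}, we compare invariant bodies with the sets
\[
T_a=\{z\mid z\cdot\phi(a)\le1\ \text{ for all }\phi\in\cS\},\qquad a\in\Sn .
\]
The barycenter of the orbit of $a$ is interior to the convex hull of the orbit. It is also fixed by $\cS$, and so it is the origin, because no unit vector has a one-point orbit. Thus the continuous function $\max_\phi x\cdot\phi(a)$ of $(x,a)\in\Sn\times\Sn$ has a positive minimum $1/R$, and $T_a\subset B_R$ for all $a$. In particular, each $T_a$ is an invariant polytope tangential to $\Sn$.

\begin{proof}[Proof of Theorem \ref{t1.1}]
Let $\mathcal M=\{\Om\in\KS\mid\min h_\Om=1\}$. If $\Om\in\mathcal M$ and $h_\Om(a)=1$, then by invariance
\[
B_1\subset\Om\subset T_a\subset B_R .
\]
By Blaschke's selection theorem $\mathcal M$ is compact, so $\F_p$ has a maximizer $K_p$ in $\mathcal M$. By dilation invariance, $K_p$ is a maximizer in all of $\KS$. Let $\Om^{(p)}=\lambda_pK_p$ be the solution given by Lemma \ref{l2.1}.

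Any sequence $p_j\to-\infty$ has a subsequence along which $K_{p_j}\to K\in\mathcal M$. Choose $a$ with $K\subset T_a$. By \eqref{e2.1},
\[
\F_{p_j}(T_a)\le\F_{p_j}(K_{p_j})\le|K_{p_j}| .
\]
The left side tends to $|T_a|$ by \eqref{e2.2}, and the right side tends to $|K|\le|T_a|$. Hence $K=T_a$, and $\|h_{K_{p_j}}\|_{p_j}^{\,n+1}=|K_{p_j}|/\F_{p_j}(K_{p_j})\to1$. By \eqref{e2.4} we get $\lambda_{p_j}\to1$, and so $\Om^{(p_j)}\to T_a$.
\end{proof}

\section{Local maximizers and proof of Theorem \ref{t1.2}}

Let $T$ be a polytope tangential to $\Sn$, and let $U\subset\Sn$ be the finite set of its points of tangency. These points are also the outer normals of the facets, so
\[
T=\{z\mid z\cdot u\le1\ \text{ for all }u\in U\}.
\]
Since $T$ is bounded, the origin is interior to $\conv U$. The regularity of $T$ is needed only for the first of our two lemmas.

\begin{lemm}\label{l4.1}
Let $T$ be regular and $\cS=\cS_T$. If $\Om\in\KS$ and $h_\Om(u)=1$ for some $u\in U$, then $U\subset\Om\subset T$.
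\end{lemm}

\begin{proof}
The group is transitive on $U$, so $h_\Om=1$ on $U$ and $\Om\subset T$. It remains to show that $u\in\Om$.

Let $F$ be the facet containing $u$, and let the linear map $A$ be the average of all $\phi\in\cS$ that fix $u$. By flag transitivity these $\phi$ permute the vertices of $F$ transitively. Hence $A$ takes a single value on the vertices of $F$, and therefore on $F$. This value is $Au=u$. Thus $Az=(z\cdot u)u$ for $z\in F$, and so for all $z$, because $F$ spans $\R^{n+1}$. Take $z\in\Om$ with $z\cdot u=1$. As $\Om$ is convex and invariant, $u=Az\in\Om$.
\end{proof}

\begin{lemm}\label{l4.2}
There is a constant $C=C(T)$ such that every convex body $\Om$ with $U\subset\Om\subset T$ satisfies
\[
\min_{\Sn}h_\Om\ge1-C\,|T\setminus\Om|^2 .
\]
\end{lemm}

\begin{proof}
Let $h_\Om$ attain its minimum at $a$. Then $h_\Om(a)\le1$, since $\Om\subset T$. Let $u$ be a point of $U$ nearest to $a$, and let $\theta$ be the angle between them. Since $u\in\Om$,
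\[
h_\Om(a)\ge u\cdot a=\cos\theta\ge1-\theta^2/2 .
\]
So it suffices to bound $\theta$ by a multiple of $|T\setminus\Om|$. We may assume that $\theta>0$.

Let $4\alpha\in(0,\pi]$ be the least angle between two distinct points of $U$. The caps
\[
E_x=\{z\in\R^{n+1}\mid z\cdot x>1,\ |z|<1/\cos\alpha\},\qquad x\in\Sn,
\]
all have the same volume $v>0$. Each point of $E_x$ makes an angle less than $\alpha$ with $x$, so $E_x$ and $E_y$ are disjoint if $\angle(x,y)\ge2\alpha$.

For $u'\in U\setminus\{u\}$ we have $4\alpha\le\angle(u,u')\le2\angle(a,u')$, and hence $E_a\cap E_{u'}=\emptyset$. A point $z\in E_a\setminus E_u$ therefore satisfies $z\cdot u'\le1$ for every $u'\in U$, while $z\cdot a>1\ge h_\Om(a)$. In other words,
\begin{equation}\label{e4.1}
E_a\setminus E_u\subset T\setminus\Om .
\end{equation}

Now mark points $x_0=a,\ x_1=u,\ x_2,\dots,x_k$ on a great circle in steps of angle $\theta$, where $k=\lfloor\pi/\theta\rfloor$. Then $2\alpha\le\pi/2\le k\theta\le\pi$, so $E_{x_0}$ and $E_{x_k}$ are disjoint. Hence $E_{x_0}$ is covered by the $k$ sets $E_{x_{j-1}}\setminus E_{x_j}$, each of which is a rotated copy of $E_a\setminus E_u$. By \eqref{e4.1},
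\[
v\le k\,|E_a\setminus E_u|\le\frac\pi\theta\,|T\setminus\Om| .
\]
The lemma follows, with $C=\pi^2/(2v^2)$.
\end{proof}

The last step is the familiar subadditivity of a modulus of continuity. The same device is applied to rotations in Gaussian space in \cite{KKO}.

\begin{proof}[Proof of Theorem \ref{t1.2}]
Let $C$ be as in Lemma \ref{l4.2}. Fix $\delta>0$ so small that $C\delta^2<1$ and
\[
\frac{|T|-D}{(1-CD^2)^{n+1}}\le|T|-\frac D2\qquad\text{for }0\le D\le\delta .
\]
This is possible because the left side is $|T|-D+O(D^2)$. The family
\[
\mathcal N=\{\Om\in\KS\mid U\subset\Om\subset T,\ |T\setminus\Om|\le\delta\}
\]
contains $T$ and is compact by Blaschke's selection theorem. For $p<0$, let $K_p$ maximize $\F_p$ in $\mathcal N$. By \eqref{e2.1}, Lemma \ref{l4.2} and the choice of $\delta$,
\begin{equation}\label{e4.2}
\F_p(T)\le\F_p(K_p)\le\frac{|K_p|}{(\min h_{K_p})^{n+1}}\le|T|-\tfrac12|T\setminus K_p| .
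\end{equation}
Let $p\to-\infty$. The left side tends to $|T|$ by \eqref{e2.2}. Hence $|T\setminus K_p|\to0$ and $\F_p(K_p)\to|T|$, and consequently $\|h_{K_p}\|_p\to1$. Moreover $K_p\to T$, since $T$ is the only member of the compact family $\mathcal N$ with volume $|T|$.

Take $p$ so negative that $|T\setminus K_p|<\delta$, and fix $u\in U$. If $\Om\in\KS$ is close enough to $K_p$, then $\Om/h_\Om(u)$ has volume greater than $|T|-\delta$, because $h_{K_p}(u)=1$. By Lemma \ref{l4.1} this dilate of $\Om$ belongs to $\mathcal N$, and so $\F_p(\Om)\le\F_p(K_p)$. Thus $K_p$ is a local maximizer in $\KS$. Lemma \ref{l2.1} gives a solution $\Om^{(p)}=\lambda_pK_p$ of \eqref{e1.1}, and $\lambda_p\to1$ by \eqref{e2.4}. Therefore $\Om^{(p)}\to T$.
\end{proof}

\begin{rema}
The proof gives a rate. Put $\varepsilon=|p|^{-1}\log|p|$. Since $h_T$ is Lipschitz, $h_T\le1+C/|p|$ within distance $1/|p|$ of $u$. Hence
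\[
1\le\|h_T\|_p\le(1+C/|p|)\,(c|p|^{-n})^{1/p}=1+O(\varepsilon),
\]
with constants $c,C>0$ depending on $T$ and $f$. Now \eqref{e4.2} and \eqref{e2.4} give $|T\setminus K_p|=O(\varepsilon)$ and $\lambda_p=1+O(\varepsilon)$. So the symmetric difference of $\Om^{(p)}$ and $T$ has volume $O(\varepsilon)$.
\end{rema}

\begin{rema}
The map $A$ in Lemma \ref{l4.1} is the orthogonal projection onto the space of vectors fixed by the stabilizer of $u$. So Theorem \ref{t1.2} holds, with the same proof, for any tangential polytope $T$ and any group $\cS\subset\cS_T$ that is transitive on $U$ and for which this space is $\R u$. An example is the polytope $\{z\mid|z_i|+|z_j|\le\sqrt2\text{ for }i\ne j\}$ with the group of signed permutations. In $\R^3$ it is the rhombic dodecahedron, which is not regular.
\end{rema}

\section{The dual problem and proof of Theorem \ref{t1.3}}

Let $r_\Om$ be the radial function of $\Om$, $G$ its Gauss map and $\Om^*$ its polar body. A solution of \eqref{e1.3} is a body with $dS_{q,\Om}=fh^{p-1}d\sigma$, where
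\[
S_{q,\Om}(\omega)=\int_{G^{-1}(\omega)}|z|^{q-n-1}\,d\mathcal H^n(z).
\]
In place of \eqref{e2.3} we use the formula of Huang, Lutwak, Yang and Zhang \cite[Theorem 4.5]{HuLYZ}, which in this notation reads
\begin{equation}\label{e5.1}
\frac{d}{dt}\Big|_{t=0}\int_{\Sn}r_{\Om_t}^q\,d\sigma=q\int_{\Sn}g\,dS_{q,\Om},\qquad q\ne0 .
\end{equation}
We write $\|\cdot\|_{s,w}$ for the mean in \eqref{e1.2} with exponent $s$ and weight $w$.

\begin{proof}[Proof of Theorem \ref{t1.3}]
\emph{Step 1. The functional.} Let $pq\ne0$ and $p\ne q$. Since $r_\Om=1/h_{\Om^*}$ and $h_\Om=1/r_{\Om^*}$, we have
\begin{equation}\label{e5.2}
\G(\Om):=\frac{\|r_\Om\|_{q,1}}{\|h_\Om\|_{p,f}}=\frac{\|r_{\Om^*}\|_{-p,f}}{\|h_{\Om^*}\|_{-q,1}} .
\end{equation}
If $\Om$ is a local maximizer of $\G$ in $\KS$, the proof of Lemma \ref{l2.1}, with \eqref{e5.1} in place of \eqref{e2.3}, gives $dS_{q,\Om}=\kappa fh_\Om^{p-1}d\sigma$ with $\kappa=\int r_\Om^q\big/\int fh_\Om^p$. As $S_{q,\lambda\Om}=\lambda^{q-1}S_{q,\Om}$, the body $\lambda\Om$ solves \eqref{e1.3} for
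\begin{equation}\label{e5.3}
\lambda=\kappa^{\frac1{p-q}}
=\Big(\frac{\sigma(\Sn)}{\int_{\Sn}f}\Big)^{\frac1{p-q}}\,
\|r_\Om\|_{q,1}^{\frac q{p-q}}\ \|h_\Om\|_{p,f}^{-\frac p{p-q}} .
\end{equation}

\emph{Step 2. The maximizers.} Fix $s\ne0$ and weights $w,w'\in\{1,f\}$, and put $W(\Om)=\|r_\Om\|_{s,w}^{\,n+1}$. Like the volume, $W$ is positive, continuous and homogeneous of degree $n+1$. For bodies $\Om\subset\Om'$ lying between two fixed balls about the origin, there is a uniform $c>0$ such that
\begin{equation}\label{e5.4}
W(\Om')-W(\Om)\ge c\,|\Om'\setminus\Om| .
\end{equation}
Indeed, $W$ is a smooth function of $\frac1s\int wr_\Om^s$ with positive derivative, and in polar coordinates
\[
\frac1s\int_{\Sn}w\,(r_{\Om'}^s-r_\Om^s)\,d\sigma=\int_{\Om'\setminus\Om}w(z/|z|)\,|z|^{s-n-1}\,dz .
\]

For $\tau<0$, let $K_\tau$ maximize $\Phi_\tau(\Om)=W(\Om)/\|h_\Om\|_{\tau,w'}^{\,n+1}$ in the family $\mathcal M$ of Section 3, or in the family $\mathcal N$ of Section 4 with $\delta$ small enough. By \eqref{e5.4} and Lemma \ref{l4.2}, the chains of inequalities in those sections become, respectively,
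\begin{align*}
\Phi_\tau(T_a)&\le\Phi_\tau(K_\tau)\le W(K_\tau),\\
\Phi_\tau(T)&\le\Phi_\tau(K_\tau)\le W(T)-\tfrac c2|T\setminus K_\tau| .
\end{align*}
The left sides tend to $W(T_a)$ and $W(T)$ as $\tau\to-\infty$, and $W$ is strictly increasing by \eqref{e5.4}. So, as before, $K_\tau$ sub-converges to some $T_a$ in the first case and converges to $T$ in the second. In both cases $\|h_{K_\tau}\|_{\tau,w'}\to1$, and $K_\tau$ is a local maximizer of $\Phi_\tau$ in $\KS$ for all sufficiently negative $\tau$.

\emph{Step 3. Conclusion.} For part (1), take $(s,w,\tau,w')=(q,1,p,f)$ and $\Om=K_\tau$. Then $\Phi_\tau=\G^{n+1}$, and $\lambda\to1$ in \eqref{e5.3} as $p\to-\infty$, because $\|h_\Om\|_{p,f}\to1$.

For part (2), take $(s,w,\tau,w')=(-p,f,-q,1)$ and $\Om=K_\tau^*$. Polarity is a homeomorphism of $\KS$, so $\Om$ is a local maximizer of $\G$ by \eqref{e5.2}. Now $\|r_\Om\|_{q,1}=1/\|h_{K_\tau}\|_{-q,1}\to1$ as $q\to+\infty$, and again $\lambda\to1$. Finally, polarity exchanges tangential polytopes with inscribed polytopes having the origin in their interior, and it preserves regularity and the symmetry group. This proves (2).
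\end{proof}

\end{document}
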